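\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{The number of unit-area triangles in the plane:\\ A simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Raz and Sharir~\cite{RS17} that $n$ points in the plane span $O(n^{20/9})$ triangles of unit area. The proof yields the stronger bound $O(n^{11/5}\log n)$. It uses only classical facts about points and lines in the plane, and needs neither incidence bounds in higher dimensions nor polynomial partitioning.
\end{abstract}

\section{Introduction}

The problem of bounding the number of triangles of a given area among $n$ points in the plane goes back to a 1967 question of Oppenheim (see~\cite{EP95}). Erd\H{o}s and Purdy~\cite{EP71} found lattice examples with $\Omega(n^2\log\log n)$ such triangles, and proved an upper bound of $O(n^{5/2})$. The exponent was lowered to $7/3$ by Pach and Sharir~\cite{PS92}, to $44/19$ by Dumitrescu, Sharir, and T\'oth~\cite{DST09}, and to $9/4+\varepsilon$ by Apfelbaum and Sharir~\cite{AS10}. The best bound we know of in the literature is $O(n^{20/9})$, due to Raz and Sharir~\cite{RS17}. They pass to points and two-dimensional surfaces in $\R^4$, and apply an incidence theorem of Solymosi and de Zeeuw~\cite{SdZ}, which rests on polynomial partitioning and on bounds from real algebraic geometry. A geometric case analysis then verifies the hypotheses of that theorem.

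Here we prove the bound $O(n^{11/5}\log n)$ without leaving the plane. Each base $pu$ has a \emph{top line}, which carries the third vertices of the triangles of the given area on its left side. We list the points in an order in which every halfplane separates few consecutive pairs. If $p$ and $q$ are near each other in this order then, for most $u$, the top lines of $pu$ and $qu$ split a small random sample of the points in the same way. Few pairs of point-rich lines do that. On the other hand, two different pairs $(p,q)$ produce at most three common pairs of nonparallel top lines. One application of the Cauchy--Schwarz inequality compares these two facts, and takes the place of the four-dimensional incidence theorem.

Several ingredients come from earlier work. Sorting triangles by the richness of their top lines is the starting point of \cite{DST09,AS10,RS17}. Lemma~\ref{lem:three} below is essentially the fact, proved in \cite{RS17}, that two of the surfaces used there share at most three nondegenerate points; we prove it afresh by a short computation. The idea of counting only pairs of nearby elements is borrowed from the proximity method of Solymosi and Zahl~\cite{SZ24}, and from the consecutive-differences argument of Ruzsa, Shakan, Solymosi, and Szemer\'edi~\cite{RSSS}. Both use the order of the real line, for which we substitute the ordering of Chazelle and Welzl~\cite{CW89}. The random sampling step is standard \cite{Cl87,HW87}, and the Cauchy--Schwarz step is that of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}.

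\section{Unit-area triangles in the plane}

\begin{theorem}\label{main}
Any $n$ points in the plane span $O(n^{11/5}\log n)$ triangles of unit area. In particular, they span $O(n^{20/9})$ such triangles.
\end{theorem}

We use three textbook results, none of which requires general position.

\begin{theorem}[{\bf Szemer\'edi and Trotter~\cite{ST83}}]\label{ST}
For $j\ge2$, the number of lines that contain at least $j$ out of $M$ given points in the plane is $O(M^2/j^3+M/j)$.
\end{theorem}

\begin{theorem}[{\bf Chazelle and Welzl~\cite{CW89}}]\label{CW}
Any $n$ points in the plane can be listed in a sequence so that, for every open halfplane $H$, only $O(n^{1/2})$ pairs of consecutive points have exactly one member in $H$.
\end{theorem}

\begin{theorem}[{\bf Zone theorem~\cite{CGL85,EOS86}}]\label{zone}
In an arrangement of $m$ lines, the cells that have an edge on any one given line have $O(m)$ edges in total. Hence, summing over the lines, $\sum_C|C|^2=O(m^2)$, where $C$ ranges over the cells and $|C|$ is the number of edges of $C$.
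\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $S$ be a set of $n$ points, with $n$ sufficiently large. After a rotation and a scaling, the points have distinct $x$-coordinates and the triangles to be counted have area $1/2$. Write $a\wedge b$ for the determinant of two vectors $a,b\in\R^2$. The \emph{top line} of an ordered pair of distinct points $p,u$ is
$$
\lambda_{pu}:=\{r\in\R^2\mid (u-p)\wedge(r-p)=1\}.
$$
It is parallel to $u-p$. Moreover,
\begin{equation}\label{same}
\lambda_{pu}=\lambda_{p'u'}\quad\Longrightarrow\quad
u-p=\alpha(u'-p'),\ \text{ with }\ \alpha=1-(u-p)\wedge(p'-p)\neq0.
\end{equation}
Indeed, the two vectors are parallel and nonzero, and their ratio is $\alpha=(u-p)\wedge(r-p')$ for any $r$ on the common line. Taking $p'=p$ shows that, for fixed $p$, the map $u\mapsto\lambda_{pu}$ is injective.

Call a nonvertical line \emph{$j$-rich} if it contains at least $j$ points of $S$. Let $G_j$ be the set of pairs $(p,u)\in S^2$ such that $p$ has smaller $x$-coordinate than $u$ and $\lambda_{pu}$ is $j$-rich. Every triangle of area $1/2$ can be labeled $pur$ with $p$ leftmost and $r\in\lambda_{pu}$. The number of triangles is therefore at most
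$$
\sum_{(p,u)\in G_1}|\lambda_{pu}\cap S|=\sum_{j=1}^n|G_j|.
$$
The terms with $j<n^{1/5}$ contribute at most $n^{11/5}$, since $|G_j|\le n^2$. For $j\ge 2$, injectivity and Theorem~\ref{ST} give $|G_j|=O(n^3/j^3+n^2/j)$, so the terms with $j>n^{2/5}$ also contribute $O(n^{11/5})$. The following estimate covers the middle range.

\begin{prop}\label{prop:G}
For $n^{1/5}\le j\le n^{2/5}$, we have $|G_j|=O\left(n^{11/5}/j+n^{9/5}\log n\right)$.
\end{prop}

Summing it over this range gives $O(n^{11/5}\log n)$, as required. \qed

\bigskip

\noindent{\bf Proof of Proposition~\ref{prop:G}.}
Given $R\subset S$, call two nonvertical lines \emph{$R$-equivalent} if the same points of $R$ lie strictly above each of them. We need two lemmas, which are proved in the subsections below.

\begin{lemma}\label{lem:sample}
For any integers $j\ge3$ and $1\le t\le n/j$, there is a set $R\subset S$ of at most $t$ points for which the number $Y$ of ordered pairs of $R$-equivalent $j$-rich lines satisfies
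$$
Y^{1/2}=O\left(\frac{n^2\log^2n}{tj^3}+\frac{n\log n}{j}\right).
$$
\end{lemma}

\begin{lemma}\label{lem:three}
Let $(p,q)\neq(p',q')$ be two ordered pairs of points, with $p\neq q$ and $p'\ne q'$. There are at most three points $u$, not collinear with $p$ and $q$, for which some point $u'$ satisfies $\lambda_{pu}=\lambda_{p'u'}$ and $\lambda_{qu}=\lambda_{q'u'}$.
\end{lemma}

Put $s:=\lceil j/n^{1/5}\rceil$ and $t:=\lceil n^{1/2}/s\rceil$, so that $s=\Theta(j/n^{1/5})$ and $t=\Theta(n^{7/10}/j)$. Lemma~\ref{lem:sample} provides a set $R$ with
\begin{equation}\label{Y}
Y^{1/2}=O\left(\frac{n^{13/10}\log^2n}{j^2}+\frac{n\log n}{j}\right).
\end{equation}
List $S$ as in Theorem~\ref{CW}, and cut the list into $\lceil n/s\rceil$ \emph{blocks}, each of at most $s$ consecutive points. At most $ns$ ordered pairs $(p,q)$ lie in a common block.

Fix $u\in S$. For $r\in R$, the expression $(u-p)\wedge(r-p)=u\wedge r+p\wedge(u-r)$ is affine in $p$, so
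$$
H_{ur}:=\{p\in\R^2\mid (u-p)\wedge(r-p)>1\}
$$
is an open halfplane (or is empty, if $r=u$). When $(p,u)\in G_j$, we have $p\in H_{ur}$ exactly when $r$ lies strictly above $\lambda_{pu}$. Cut the blocks further, between any two consecutive points that are separated by some $H_{ur}$, $r\in R$. By Theorem~\ref{CW}, this leaves $O(n/s+tn^{1/2})=O(n/s)$ pieces. Within each piece, consider the points $p$ with $(p,u)\in G_j$. For each of them except the last, let $q$ be the next such point, and call $(p,q,u)$ a \emph{link}. Doing this for every $u\in S$, we obtain $T$ links in all, where
\begin{equation}\label{GT}
|G_j|\le T+O(n^2/s).
\end{equation}
In every link, $p$ and $q$ are distinct points of one block, and $\lambda_{pu}$, $\lambda_{qu}$ are $R$-equivalent $j$-rich lines.

Consider first the links in which $p,q,u$ are collinear. For fixed $(p,q)$, their lines $\lambda_{pu}$ are distinct, parallel, and $j$-rich, so there are at most $n/j$ of them. Hence there are at most $n^2s/j$ collinear links.

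Let $T_0$ be the number of the other links. For each pair $(p,q)$ of distinct points in a common block, put
$$
E_{pq}:=\{(\lambda_{pu},\lambda_{qu})\mid (p,q,u)\text{ is a non-collinear link}\}.
$$
By injectivity, $T_0=\sum|E_{pq}|$. These sets, at most $ns$ in number, all lie in one set of size $Y$, and any two of them share at most three elements, by Lemma~\ref{lem:three}. The Cauchy--Schwarz inequality gives
$$
T_0^2\le Y\sum_{(p,q),(p',q')}|E_{pq}\cap E_{p'q'}|\le Y\left(T_0+3(ns)^2\right),
$$
and so $T_0\le Y+\sqrt3\,nsY^{1/2}$. Since $j\ge n^{1/5}$, \eqref{Y} implies that $Y^{1/2}=O(n)$, whence $T_0=O(nsY^{1/2})$. Substituting in \eqref{GT}, and using \eqref{Y} and $ns=\Theta(n^{4/5}j)$, we get
$$
|G_j|=O\left(\frac{n^2}{s}+\frac{n^2s}{j}+nsY^{1/2}\right)
=O\left(\frac{n^{11/5}}{j}+\frac{n^{21/10}\log^2n}{j}+n^{9/5}\log n\right).
$$
The first term on the right dominates the second, and the proposition follows. \qed

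\subsection{Proof of Lemma~\ref{lem:sample}}

We use point-line duality. The line $\ell$ with equation $y=ax+b$ becomes the point $\ell^*=(a,b)$, and the point $r=(x,y)$ becomes the line $r^*$ with equation $b=y-xa$. Incidences are preserved, and $r$ is strictly above $\ell$ exactly when $\ell^*$ is strictly below $r^*$. Choose a triangle $\Delta$ whose interior contains all the intersection points of the lines $r^*$, $r\in S$, and hence the duals of all the $j$-rich lines. Let $V$ be the set of the $O(n^2)$ vertices of the arrangement formed by the lines $r^*$ and the three side lines of $\Delta$.

Form $R$ by $t$ independent uniform draws from $S$, and put $w:=7(n/t)\ln n$; note that $w\ge j$. Say that a line \emph{crosses} a triangle if it meets its interior. A fixed triangle that is crossed by more than $w$ of the lines $r^*$ is crossed by none of the sampled ones with probability at most $e^{-wt/n}=n^{-7}$. Only $O(n^6)$ triangles have their corners in $V$. We can therefore fix $R$ so that every such triangle that is crossed by no sampled line is crossed by at most $w$ of the lines $r^*$.

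The sampled lines cut $\Delta$ into convex cells. Triangulate each cell $C$ by diagonals into fewer than $|C|$ closed triangles; each is crossed by at most $w$ lines $r^*$. Suppose that the dual of a $j$-rich line $\ell$ lies in one of these triangles and is not a corner. All but at most one of the lines through $\ell^*$ cross the triangle, so $\ell$ contains at least $j-1$ of the at most $w$ points of $S$ whose duals cross it. By Theorem~\ref{ST}, there are $O(w^2/j^3+w/j)$ such lines $\ell$. This bound also absorbs the three corners, as $w\ge j$. Thus the closure of $C$ contains the duals of $O\big(|C|(w^2/j^3+w/j)\big)$ lines that are $j$-rich.

If two $j$-rich lines are $R$-equivalent, then their duals, when moved slightly upwards, avoid all the sampled lines and lie below the same ones. So the two duals lie in the closure of a common cell. Applying Theorem~\ref{zone} to the sampled lines and the three side lines of $\Delta$, we conclude that
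$$
Y=O\left(\Big(\frac{w^2}{j^3}+\frac wj\Big)^2\sum_C|C|^2\right)
=O\left(t^2\Big(\frac{w^2}{j^3}+\frac wj\Big)^2\right).
$$
Substituting the value of $w$ gives the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:three}}

Put $e:=q-p$, $e':=q'-p'$, $d:=p'-p$, and $d':=q'-q$, and define the constants
$$
A:=e\wedge d,\qquad A':=e\wedge d',\qquad B:=e'\wedge d,\qquad B':=e'\wedge d'.
$$
Since $d'-d=e'-e$, we have $A'-A=B'-B=e\wedge e'$.

Let $u,u'$ be as in the lemma. By \eqref{same}, there are nonzero reals $\alpha,\nu$ such that $u-p=\alpha(u'-p')$, $u-q=\nu\alpha(u'-q')$, and
\begin{equation}\label{lin}
(u-p)\wedge d=1-\alpha,\qquad (u-q)\wedge d'=1-\nu\alpha.
\end{equation}
Writing $e'=(u'-p')-(u'-q')$, we find that
\begin{equation}\label{vec}
\nu\alpha e'=(\nu-1)(u-p)+e=(\nu-1)(u-q)+\nu e.
\end{equation}
Take the determinant of the first equation for $\nu\alpha e'$ with $d$, and of the second with $d'$. In view of \eqref{lin}, this gives
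\begin{equation}\label{two}
\alpha(\nu B+\nu-1)=A+\nu-1,\qquad \nu\alpha(B'+\nu-1)=\nu A'+\nu-1.
\end{equation}
Eliminating $\alpha$, we see that $\nu$ satisfies the monic cubic equation
$$
\nu(A+\nu-1)(B'+\nu-1)-(\nu B+\nu-1)(\nu A'+\nu-1)=0.
$$
It therefore suffices to show that $\nu$ determines $u$.

Suppose that $\nu\ne1$. If both coefficients of $\alpha$ in \eqref{two} vanished, so would both right-hand sides, giving $A=B'=1-\nu$ and $A'=B=(1-\nu)/\nu$. The identity $A'-A=B'-B$ would then force $(1-\nu)/\nu=1-\nu$, which is false. So \eqref{two} determines $\alpha$, and then \eqref{vec} determines $u$.

Suppose that $\nu=1$. Then \eqref{vec} reads $\alpha e'=e$, which determines $\alpha$, and $d'-d=\gamma e$ with $\gamma:=1/\alpha-1$. If $\gamma=0$ then, by \eqref{lin}, the vector $d=d'$ is parallel to both of the independent vectors $u-p$ and $u-q$. It is then zero, contrary to $(p,q)\ne(p',q')$. Hence $\gamma\neq0$. Subtracting the two equations in \eqref{lin} gives $e\wedge d=\gamma\,(u-p)\wedge e$, which is nonzero because $p,q,u$ are not collinear. Thus $d\wedge d'=\gamma\, d\wedge e\ne0$, and the two linear equations \eqref{lin} determine $u$. \qed

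\begin{thebibliography}{99}

\bibitem{AS10}
R.~Apfelbaum and M.~Sharir,
An improved bound on the number of unit area triangles,
{\it Discrete Comput. Geom.} 44 (2010), 753--761.

\bibitem{CGL85}
B.~Chazelle, L.~J.~Guibas, and D.~T.~Lee,
The power of geometric duality,
{\it BIT} 25 (1985), 76--90.

\bibitem{CW89}
B.~Chazelle and E.~Welzl,
Quasi-optimal range searching in spaces of finite VC-dimension,
{\it Discrete Comput. Geom.} 4 (1989), 467--489.

\bibitem{Cl87}
K.~L.~Clarkson,
New applications of random sampling in computational geometry,
{\it Discrete Comput. Geom.} 2 (1987), 195--222.

\bibitem{DST09}
A.~Dumitrescu, M.~Sharir, and Cs.~D.~T\'oth,
Extremal problems on triangle areas in two and three dimensions,
{\it J. Combin. Theory Ser. A} 116 (2009), 1177--1198.

\bibitem{EOS86}
H.~Edelsbrunner, J.~O'Rourke, and R.~Seidel,
Constructing arrangements of lines and hyperplanes with applications,
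{\it SIAM J. Comput.} 15 (1986), 341--363.

\bibitem{EP71}
P.~Erd\H{o}s and G.~Purdy,
Some extremal problems in geometry,
{\it J. Combin. Theory Ser. A} 10 (1971), 246--252.

\bibitem{EP95}
P.~Erd\H{o}s and G.~Purdy,
Extremal problems in combinatorial geometry,
in {\it Handbook of Combinatorics}, Vol.~I, Elsevier, 1995, 809--874.

\bibitem{HW87}
D.~Haussler and E.~Welzl,
$\varepsilon$-nets and simplex range queries,
{\it Discrete Comput. Geom.} 2 (1987), 127--151.

\bibitem{KST54}
T.~K\H{o}v\'ari, V.~T.~S\'os, and P.~Tur\'an,
On a problem of K.~Zarankiewicz,
{\it Colloq. Math.} 3 (1954), 50--57.

\bibitem{PS92}
J.~Pach and M.~Sharir,
Repeated angles in the plane and related problems,
{\it J. Combin. Theory Ser. A} 59 (1992), 12--22.

\bibitem{RS17}
O.~E.~Raz and M.~Sharir,
The number of unit-area triangles in the plane: Theme and variation,
{\it Combinatorica} 37 (2017), 1221--1240. Also in arXiv:1501.00379.

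\bibitem{RSSS}
I.~Ruzsa, G.~Shakan, J.~Solymosi, and E.~Szemer\'edi,
On distinct consecutive differences,
arXiv:1910.02159.

\bibitem{SZ24}
J.~Solymosi and J.~Zahl,
Improved Elekes--Szab\'o type estimates using proximity,
{\it J. Combin. Theory Ser. A} 201 (2024), 105813. Also in arXiv:2211.13294.

\bibitem{SdZ}
J.~Solymosi and F.~de Zeeuw,
Incidence bounds for complex algebraic curves on Cartesian products,
arXiv:1502.05304.

\bibitem{ST83}
E.~Szemer\'edi and W.~T.~Trotter,
Extremal problems in discrete geometry,
{\it Combinatorica} 3 (1983), 381--392.

\end{thebibliography}

\end{document}
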